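\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SL}{{\mathrm{SL}}}

\title{Sublevel Radon-like inequalities by Gram--Schmidt in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gressman's uniform weighted $L^p$--$L^q$ inequalities for sublevel set operators, and of the general theorem which derives such inequalities from a curvature condition of Oberlin type. The only results quoted are the change-of-variables formula and B\'ezout's theorem. The Gram--Schmidt process in $L^1$ replaces the theory of determinant functionals, and a pointwise duality identity replaces the inductive construction of weights. The second of Gressman's two weights needs a correction, which is also supplied.
\end{abstract}

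The subject of this paper is the bilinear form
\[ \int_E |w(x,y)|\, |f(x) g(y)|\, dx\, dy, \qquad E \subset \R^n \times \R^d, \]
where a given real function $\rho$ takes only a small set of values on $E$. The model case is $E = \{ |\rho| \leq \epsilon \}$. Uniform bounds for forms of this kind were developed by Carbery, Christ, and Wright \cite{ccw} and by Phong, Stein, and Sturm \cite{pss}. Gressman \cite{main} found affine-invariant weights for which the bound depends on a polynomial $\rho$ only through its degree. Our purpose is to prove his inequalities by a much shorter route.

Let $\rho(x,y)$ be a real polynomial and $\varphi(x,y)$ a polynomial mapping, with $x \in \R^n$ and $y \in \R^d$. Introduce the column vectors
\begin{equation} \psi := (\varphi,\rho), \qquad \Phi := \partial_x \rho, \label{psiphi} \end{equation}
and write $\partial \psi$, $\partial \Phi$ for their Jacobian matrices in $y$. In the next two theorems, $E \subset \R^n \times \R^d$ is any closed set, $f$ and $g$ are any measurable functions, and $C$ depends only on $n$, $d$, and the degrees of $\rho$ and $\varphi$.

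\begin{theorem} \label{thm1}
Let $n \leq d$, let $\varphi$ take values in $\R^{d-n}$, and define the rotational curvature by
\begin{equation} W^1 := \det \begin{bmatrix} 0 & \partial \psi \\ \Phi & \partial \Phi \end{bmatrix}. \label{w1} \end{equation}
Then
\[ \int_E |W^1|^{\frac{1}{n+1}} |f(x) g(y)|\, dx\, dy \leq C |\rho(E)|\, |\varphi(E)|^{\frac{1}{n+1}} \|f\|_{\frac{n+1}{n}} \|g\|_{\frac{n+1}{n}}. \]
\end{theorem}

\begin{theorem} \label{thm2}
Let $2 \leq n \leq d+1$, let $\varphi$ take values in $\R^{d-n+1}$, and define
\begin{equation}
M_{ij} := \det \begin{bmatrix} 0 & \partial_i \partial_j \psi & \partial \psi \\ \Phi & \partial_i \partial_j \Phi & \partial \Phi \end{bmatrix}, \qquad
W^2 := \det \begin{bmatrix} 0 & \partial \psi \\ (\partial \psi)^T & M \end{bmatrix}, \label{w2}
\end{equation}
where $\partial_i := \partial/\partial y_i$ and $1 \leq i,j \leq d$. Then
\[ \int_E |W^2|^{\frac{1}{n(n-1)}} |f(x) g(y)|\, dx\, dy \leq C |\rho(E)|\, |\varphi(E)|^{\frac{1}{n-1}} \|f\|_{\frac{n^2-n}{n^2-2n+2}} \|g\|_{\frac{n-1}{n-2}}. \]
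\end{theorem}

Taking $f$ and $g$ to be the characteristic functions of the two projections of $E$ gives the isoperimetric forms of these inequalities.

Theorem \ref{thm1} is exactly theorem 1 of \cite{main}. Theorem \ref{thm2} is theorem 2 of \cite{main} with one correction: in the arXiv text, which is the version cited throughout, the entry $\partial_i \partial_j \psi$ in \eqref{w2} is replaced by zero. The two definitions agree when $\psi$ is affine in $y$, but in general the uncorrected inequality is false. The appendix gives a counterexample. It also shows that \eqref{w2} is the weight which the computation in \cite{main} produces before its last step.

\subsection{Geometric characterizations}

Both inequalities are instances of a general principle, which connects them with the curvature condition of Oberlin \cite{oberlin}. Let $E_x$ and $E^y$ be the slices of $E$ on which $x$ and $y$, respectively, are fixed, and define the widths
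\[ |\rho(E)|_L := \operatorname*{ess\,sup}_y |\rho(E^y)|, \qquad |\rho(E)|_R := \operatorname*{ess\,sup}_x |\rho(E_x)|. \]

\begin{theorem} \label{general}
Let $U \subset \R^n \times \R^d$ be open, $\rho \in C^1(U)$, $E$ closed in $U$, $w$ measurable, and $s > 0$. Suppose there are finite constants $N_L$ and $K$ with the following properties.
\begin{enumerate}
\item[(i)] For all $y_1,\ldots,y_n \in \R^d$ and $c_1,\ldots,c_n \in \rho(E)$, the system $\rho(x,y_i) = c_i$, $1 \leq i \leq n$, has at most $N_L$ solutions $x$ at which the vectors $\partial_x \rho(x,y_i)$ are linearly independent.
\item[(ii)] For almost every $x$,
\[ \sup_{Q \in \SL(n,\R)} \int_{E_x} \frac{|w(x,y)|}{|Q \partial_x \rho(x,y)|^s}\, dy \leq K. \]
\end{enumerate}
Put $p := n(s+1)/s$ and let $p'$ be its dual exponent. Then, for all measurable $f$ and $g$,
\[ \int_E |w|^{\frac{1}{s+1}} |f(x) g(y)|\, dx\, dy \leq K^{\frac{1}{s+1}} \left( n N_L^{1/n} |\rho(E)|_L \right)^{\frac{s}{s+1}} \|f\|_{p'} \|g\|_{\frac{s+1}{s}}. \]
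\end{theorem}

This is theorem 5 of \cite{main} in the stronger form stated in section 2 there, with the dimensional constant made explicit. By homogeneity, (ii) is equivalent to the same bound over all invertible $Q$ with the factor $|\det Q|^{s/n}$ inserted. The form stated in the introduction of \cite{main} follows on taking $K = K_E |\rho(E)|$.

\subsection{Earlier proofs and sources}

The proof of theorem \ref{general} in \cite{main} bounds an integral of determinants from above and from below. The upper bound is a change of variables in the tradition of Christ \cite{christ} and Oberlin \cite{oberlin}, and we keep it. We also keep Gressman's proof of lemma \ref{codim1} below. The lower bound in \cite{main} rests on theorem 3 of \cite{detfunc}, whose proof uses induction and bootstrapping, and on a further argument to pass from sets to functions. For theorem \ref{thm2}, condition (ii) is obtained there by proving an auxiliary convolution inequality, testing it on explicit functions, taking a limit, and then identifying the resulting weight.

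Later methods reach much more general operators, with heavier tools. Gressman's testing theorem \cite{testing} treats algebraic incidence relations of any codimension by means of Guth's visibility lemma \cite{guth}. It is the basis of Rose's recent multilinear version of rotational curvature \cite{rose}. The Oberlin condition for general submanifolds is studied in \cite{affine} by geometric invariant theory. In the neighboring Kakeya--Brascamp--Lieb setting, He and Jian \cite{hj} and Brazitikos and Carbery \cite{bc} have replaced the polynomial method by optimal transport.

The present argument makes two changes to that of \cite{main}.

First, for each $x$ we choose a single matrix $Q$ adapted to $g$ and apply H\"older's inequality once. The use of an $x$-dependent frame of determinant one is borrowed from \cite{testing}. Here the frame comes from lemma \ref{gs}. Apart from its constant, that lemma is not new: it follows from Zhang's wedge product estimate \cite[theorem 3.1]{zhang} and John's ellipsoid theorem, and it can be read as a bound for the volume of a zonoid (compare \cite{vaaler}). The simplification is in its proof, which is the ``base times height'' computation of a Gram determinant carried out in $L^1$. It needs no convex geometry, and not even the existence of a minimizer.

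Second, the estimate for $W^2$ is deduced pointwise from the estimate for $W^1$, applied to a cone and to its dual cone. The ideas behind this are classical. The dual of the dual is the original cone, and affine surface area is controlled through H\"older's inequality by area and total curvature (see \cite[section 10.5]{schneider}). The normal field $\Phi^*$ of section \ref{sec:codim2} and its orthogonality relations already occur in section 4.2 of \cite{main}.

We do not revisit the further weights of \cite{main} or its applications to averages with fold singularities.

\subsection{Notation and outline}

The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the Lebesgue measure of a set; the one-point space $\R^0$ has measure one. We use the conventions $0 \cdot \infty = 0$, $0/0 = 0$, and $a/0 = \infty$ for $a>0$. The matrix with columns $v_1,\ldots,v_n$ is written $[v_1,\ldots,v_n]$. By monotone convergence, it is enough to prove each theorem for compact $E$ and for $f,g$ of finite norm, and we assume this from now on.

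Section \ref{sec:prelim} contains the Gram--Schmidt lemma and the change-of-variables inequality. Theorem \ref{general} is proved in section \ref{sec:reduction}. Section \ref{sec:special} supplies condition (ii) for the two weights, and section \ref{sec:apps} deduces theorems \ref{thm1} and \ref{thm2}. Section \ref{sec:codim2} is needed only for theorem \ref{thm2}. The appendix concerns the correction to $W^2$.

\section{Preliminaries} \label{sec:prelim}

\subsection{A lower bound for the determinant functional}

\begin{lemma} \label{gs}
Let $\nu$ be a finite measure and let $\Phi = (\Phi_1,\ldots,\Phi_n)$ have components in $L^1(\nu)$. Then
\[ \inf_{Q \in \SL(n,\R)} \int |Q \Phi|\, d\nu \leq n \left( \int \big| \det [\Phi(y_1),\ldots,\Phi(y_n)] \big|\, d\nu(y_1) \cdots d\nu(y_n) \right)^{\frac1n}. \]
\end{lemma}

\begin{proof}
Let $a_k$ be the distance in $L^1(\nu)$ from $\Phi_k$ to the span of $\Phi_1,\ldots,\Phi_{k-1}$. Put $\Delta_k := \det (\Phi_i(y_j))_{i,j \leq k}$ and $\Delta_0 := 1$. As a function of $y_k$, the determinant $\Delta_k$ equals $\Delta_{k-1} \Phi_k$ plus a linear combination of $\Phi_1,\ldots,\Phi_{k-1}$. Hence $\int |\Delta_k|\, d\nu(y_k) \geq a_k |\Delta_{k-1}|$, and so
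\[ \int |\Delta_n|\, d\nu^n \geq a_1 \cdots a_n. \]
Now take any numbers $b_k > a_k$ and let $b$ be their geometric mean. By the definition of $a_k$, there is a lower triangular matrix $L$, with ones on the diagonal, such that $\int |(L\Phi)_k|\, d\nu \leq b_k$ for each $k$. The matrix $Q := \operatorname{diag}(b/b_1,\ldots,b/b_n) L$ has determinant one and satisfies $\int |Q\Phi|\, d\nu \leq nb$. Let each $b_k$ decrease to $a_k$.
\end{proof}

\subsection{Change of variables with finite multiplicity}

Let $\Psi$ be a $C^1$ map from an open subset of $\R^k$ to $\R^k$, and call a point nondegenerate if $\det D\Psi \neq 0$ there. Suppose that $\Psi$ maps a measurable set $S$ into a measurable set $S'$, and that each point of $S'$ has at most $N$ nondegenerate preimages. The change-of-variables formula \cite[3.2.3]{federer}, applied to the nondegenerate part of $S$, gives
\begin{equation} \int_S |\det D\Psi| \leq N |S'|. \label{area} \end{equation}
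If the components of $\Psi$ are polynomials of degree at most $\delta$, then B\'ezout's theorem \cite[section 8.4]{fulton} allows $N = \delta^k$. This count is the only use made of the polynomial hypotheses.

\section{Reduction to a geometric integral} \label{sec:reduction}

\begin{proof}[Proof of theorem \ref{general}]
Write $\Phi := \partial_x \rho$ and $G := |g|^{\frac{s+1}{s}}$, and define
\begin{align*}
T(x) & := \int_{E_x} |w(x,y)|^{\frac{1}{s+1}} |g(y)|\, dy, \\
D(x) & := \int_{(E_x)^n} \big| \det [\Phi(x,y_1),\ldots,\Phi(x,y_n)] \big| \prod_{i=1}^n G(y_i)\, dy_i.
\end{align*}
Fix an $x$ for which (ii) holds; then $w = 0$ at almost every point of $E_x$ where $\Phi = 0$. For each $Q \in \SL(n,\R)$, H\"older's inequality gives
\[ T(x) \leq \left( \int_{E_x} \frac{|w|}{|Q\Phi|^s}\, dy \right)^{\frac{1}{s+1}} \left( \int_{E_x} |Q \Phi|\, G\, dy \right)^{\frac{s}{s+1}}. \]
The first integral is at most $K$. By lemma \ref{gs} with $d\nu = \chi_{E_x} G\, dy$, the infimum over $Q$ of the second is at most $n D(x)^{1/n}$. Therefore
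\begin{equation} T(x)^p \leq K^{\frac{n}{s}} n^n D(x). \label{pointwise} \end{equation}

For fixed $y_1,\ldots,y_n$, the determinant in $D(x)$ is the Jacobian of the map $x \mapsto (\rho(x,y_1),\ldots,\rho(x,y_n))$. This map sends $\bigcap_i E^{y_i}$ into $\prod_i \rho(E^{y_i})$. Integrating first in $x$, and using \eqref{area} and (i), we obtain
\[ \int D(x)\, dx \leq N_L \left( \int |\rho(E^y)|\, G(y)\, dy \right)^n \leq N_L |\rho(E)|_L^n \|G\|_1^n. \]
Together with \eqref{pointwise}, this says that
\[ \|T\|_p \leq K^{\frac{1}{s+1}} \left( n N_L^{1/n} |\rho(E)|_L \right)^{\frac{s}{s+1}} \|g\|_{\frac{s+1}{s}}. \]
The integral to be estimated is $\int |f| T\, dx \leq \|f\|_{p'} \|T\|_p$.
\end{proof}

\section{Two geometric integral inequalities} \label{sec:special}

In this section $\psi$ and $\Phi$ are arbitrary polynomial mappings of $y \in \R^d$ alone, and $F \subset \R^d$ is compact. The constants $C$ depend only on the dimensions and on an upper bound for the degrees. We write $W^1(\Phi)$ and $W^2(\Phi)$ for the expressions \eqref{w1} and \eqref{w2}, leaving $\psi$ implicit.

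\subsection{Codimension 1}

\begin{lemma} \label{codim1}
If $\Phi$ maps into $\R^n$ and $\psi$ into $\R^{d-n+1}$, then
\[ \int_F \frac{|W^1(\Phi)|}{|\Phi|^n}\, dy \leq C |\psi(F)|. \]
\end{lemma}

\begin{proof}
The polynomial map $(\lambda,y) \mapsto (\psi(y),\lambda \Phi(y))$ of $\R^{1+d}$ has Jacobian $\lambda^{n-1} W^1(\Phi)$. It sends $\{ y \in F, \ |\lambda \Phi(y)| \leq 1 \}$ into $\psi(F) \times [-1,1]^n$. Note that $W^1(\Phi) = 0$ wherever $\Phi = 0$. Integrating first in $\lambda$, we find from \eqref{area} that
\[ \frac{2}{n} \int_F \frac{|W^1(\Phi)|}{|\Phi|^n}\, dy \leq 2^n N |\psi(F)|, \]
where $N$ is the B\'ezout bound.
\end{proof}

\subsection{Codimension 2} \label{sec:codim2}

Now let $3 \leq n \leq d+1$, let $\Phi$ map into $\R^n$, and let $\psi$ map into $\R^m$ with $m := d-n+2$. Define polynomial mappings $A$ and $\Phi^*$ by
\begin{equation}
A \cdot a + \Phi^* \cdot z = \det \begin{bmatrix} 0 & a & \partial \psi \\ \Phi & z & \partial \Phi \end{bmatrix} \qquad (a \in \R^m, \ z \in \R^n). \label{dual}
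\end{equation}
Thus $M_{ij} = A \cdot \partial_i \partial_j \psi + \Phi^* \cdot \partial_i \partial_j \Phi$. Geometrically, $\Phi^*$ is normal to the cone which $\Phi$ generates over a level set of $\psi$. Let $\Phi^{**} := (\Phi^*)^*$, formed with the same $\psi$.

\begin{lemma} \label{bidual}
At each point where $W^2(\Phi) \neq 0$, the vectors $\Phi$ and $\Phi^*$ are nonzero and $\Phi^{**} = \pm W^2(\Phi)\, \Phi$.
\end{lemma}

\begin{proof}
A determinant with a repeated column vanishes, so on all of $\R^d$
\begin{equation} \Phi^* \cdot \Phi = 0, \qquad A \cdot \partial_j \psi + \Phi^* \cdot \partial_j \Phi = 0. \label{orth} \end{equation}
Differentiating these identities gives
\begin{equation} \partial_i \Phi^* \cdot \Phi = - \Phi^* \cdot \partial_i \Phi, \qquad \partial_i A \cdot \partial_j \psi + \partial_i \Phi^* \cdot \partial_j \Phi = -M_{ij}. \label{orth2} \end{equation}
Fix a point at which $W^2 := W^2(\Phi)$ is nonzero. There $\partial \psi$ has rank $m$, and $M \neq 0$ because $m < d$. If $\Phi^*$ were zero, \eqref{orth} would force $A = 0$ and hence $M = 0$. So $\Phi^* \neq 0$, and then $\Phi \neq 0$ by \eqref{dual}.

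A constant orthogonal change of the $y$ variables affects $\Phi^*$, $\Phi^{**}$, and $W^2$ only by signs. We may therefore assume that $\partial_1 \psi = \cdots = \partial_{n-2} \psi = 0$ at the chosen point. Let $\beta$ be the determinant of the other $m$ columns of $\partial \psi$, let $M' := (M_{ij})_{i,j \leq n-2}$, and put
\[ X := [\partial_1 \Phi,\ldots,\partial_{n-2} \Phi], \qquad X^* := [\partial_1 \Phi^*,\ldots,\partial_{n-2} \Phi^*]. \]
Expansion by blocks gives, with signs independent of $z$,
\begin{gather*}
W^2 = \pm \beta^2 \det M', \\
\Phi^* \cdot z = \pm \beta \det [\Phi,z,X], \qquad \Phi^{**} \cdot z = \pm \beta \det [\Phi^*,z,X^*].
\end{gather*}
By \eqref{orth} and \eqref{orth2}, we have $X^T \Phi^* = 0$, $(X^*)^T \Phi = 0$, and $(X^*)^T X = -M'$ at this point. Consequently
\begin{align*}
(\Phi^{**} \cdot z)\, |\Phi^*|^2 & = \pm \beta^2 \det \left( [\Phi^*,z,X^*]^T [\Phi,\Phi^*,X] \right) \\
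& = \pm \beta^2 \det \begin{bmatrix} 0 & |\Phi^*|^2 & 0 \\ \Phi \cdot z & * & * \\ 0 & * & -M' \end{bmatrix}
= \pm W^2\, (\Phi \cdot z)\, |\Phi^*|^2.
\end{align*}
Divide by $|\Phi^*|^2$.
\end{proof}

\begin{lemma} \label{codim2}
For $\Phi$ and $\psi$ as above,
\[ \int_F \frac{|W^2(\Phi)|^{1/n}}{|\Phi|^{n-2}}\, dy \leq C |\psi(F)|. \]
\end{lemma}

\begin{proof}
Let $\widehat\Phi_k$ be the mapping into $\R^{n-1}$ obtained by deleting the $k$-th component of $\Phi$. By \eqref{dual}, the $k$-th component of $\Phi^*$ is $\pm W^1(\widehat\Phi_k)$. Since $|\widehat\Phi_k| \leq |\Phi|$, lemma \ref{codim1} in dimension $n-1$ gives
\begin{equation} \int_F \frac{|\Phi^*|}{|\Phi|^{n-1}}\, dy \leq \sum_{k=1}^n \int_F \frac{|W^1(\widehat\Phi_k)|}{|\widehat\Phi_k|^{n-1}}\, dy \leq C |\psi(F)|. \label{areabound} \end{equation}
The degree of $\Phi^*$ is bounded in terms of the dimensions and the degrees of $\Phi$ and $\psi$, so \eqref{areabound} also holds with $\Phi^*$ in place of $\Phi$. Wherever $W^2(\Phi) \neq 0$, lemma \ref{bidual} shows that
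\[ \frac{|W^2(\Phi)|^{1/n}}{|\Phi|^{n-2}} = \left( \frac{|\Phi^*|}{|\Phi|^{n-1}} \right)^{\frac{n-1}{n}} \left( \frac{|\Phi^{**}|}{|\Phi^*|^{n-1}} \right)^{\frac1n} \leq \frac{|\Phi^*|}{|\Phi|^{n-1}} + \frac{|\Phi^{**}|}{|\Phi^*|^{n-1}}. \]
Integrate over $F$.
\end{proof}

\section{Applications to the two weights} \label{sec:apps}

\begin{proof}[Proof of theorems \ref{thm1} and \ref{thm2}]
Take $\psi$ and $\Phi$ as in \eqref{psiphi}. Condition (i) of theorem \ref{general} holds with $N_L = (\deg \rho)^n$ by B\'ezout's theorem. For $Q \in \SL(n,\R)$, replacing $\Phi$ by $Q\Phi$ multiplies the matrices defining $W^1$ and $M_{ij}$ on the left by $\operatorname{diag}(I,Q)$. It therefore leaves $W^1$ and $W^2$ unchanged, and it does not raise the degree.

Apply lemmas \ref{codim1} and \ref{codim2} to $Q\Phi(x,\cdot)$ and $\psi(x,\cdot)$ with $F = E_x$. Since $|\psi(E_x)| \leq |\rho(E_x)|\, |\varphi(E_x)|$, condition (ii) holds with $K = C |\rho(E)|_R |\varphi(E)|_R$ for
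\[ (w,s) = (W^1, n) \qquad \text{and, if } n \geq 3, \qquad (w,s) = (|W^2|^{1/n}, n-2), \]
respectively. In either case theorem \ref{general} yields
\begin{equation}
\int_E |w|^{\frac{1}{s+1}} |f(x)g(y)|\, dx\, dy \leq C |\rho(E)|_L^{\frac{s}{s+1}} \big( |\rho(E)|_R |\varphi(E)|_R \big)^{\frac{1}{s+1}} \|f\|_{p'} \|g\|_{\frac{s+1}{s}}. \label{widths}
\end{equation}
Here $p' = \frac{n+1}{n}$ in the first case and $p' = \frac{n^2-n}{n^2-2n+2}$ in the second. Each width is at most the measure of the full image, so both theorems follow.

There remains the case $n=2$ of theorem \ref{thm2}. The matrix $\partial \psi$ is then square and $|W^2|^{1/2} = |\det \partial \psi|$. By \eqref{area},
\[ \int_{E_x} |W^2|^{1/2}\, dy \leq C |\rho(E_x)|\, |\varphi(E_x)|. \]
Multiply by $|f(x)|\, \|g\|_\infty$ and integrate in $x$.
\end{proof}

The inequalities \eqref{widths} are the refined versions of the two theorems recorded in section 5 of \cite{main}.

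\section{Appendix}

Let $\widetilde M$ and $\widetilde W^2$ be defined by \eqref{w2} with $\partial_i \partial_j \psi$ replaced by zero, as in \cite{main}. In the notation of \eqref{dual}, $\widetilde M_{ij} = \Phi^* \cdot \partial_i \partial_j \Phi$. To see that theorem \ref{thm2} fails for $\widetilde W^2$, take $n = d = 3$ and
\[ \rho := x_1 y_1 + x_2 (y_2 + y_1^2) + x_3, \qquad \varphi := y_3, \]
so that $\Phi = (y_1, y_2 + y_1^2, 1)$. The only nonzero second derivative of $\Phi$ in $y$ is $\partial_1^2 \Phi = (0,2,0)$, and the second component of $\Phi^*$ is $\pm x_2$. Hence the only nonzero entry of $\widetilde M$ is $\widetilde M_{11} = \pm 2x_2$, and
\[ |\widetilde W^2| = |\widetilde M_{11}| \left( \det [\partial_2 \psi, \partial_3 \psi] \right)^2 = 2 |x_2|^3. \]
Let $E := B_1 \times B_2$, $f := \chi_{B_1}$, and $g := \chi_{B_2}$, where
\begin{align*}
B_1 & := \{ |x_1| \leq \epsilon, \ 1 \leq x_2 \leq 2, \ |x_3| \leq \epsilon \}, \\
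B_2 & := \{ |y_1| \leq 1, \ |y_2 + y_1^2| \leq \epsilon, \ |y_3| \leq 1 \}.
\end{align*}
Then $|B_1| = 4\epsilon^2$, $|B_2| = 8\epsilon$, $|\rho(E)| \leq 8\epsilon$, and $|\varphi(E)| = 2$. The left side of the inequality is at least $32 \epsilon^3$. The right side is at most a constant times $\epsilon \cdot (\epsilon^2)^{5/6} \cdot \epsilon^{1/2} = \epsilon^{19/6}$, so the inequality fails as $\epsilon \rightarrow 0^+$. The corrected weight vanishes in this example, because $\partial_1^2 (\psi,\Phi) = 2 \partial_2 (\psi,\Phi)$.

The computation in section 4.2 of \cite{main} arrives at the bordered determinant in \eqref{w2} with $\partial_i \Phi^* \cdot \partial_j \Phi$ in place of $M_{ij}$, up to sign. By \eqref{orth2}, row operations with the rows of $\partial \psi$ turn that determinant into $\pm W^2$. The term $\partial_i \partial_j \psi$ is lost only afterwards, when second derivatives along the curved level sets of $\psi$ are replaced by Euclidean second derivatives.

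\end{document}
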